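# A short proof of boundary superconductivity in the one-dimensional BCS model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hainzl, Roos and Seiringer proved that a Dirichlet boundary raises the critical temperature of the one-dimensional BCS model with point interaction at weak coupling, and that the relative shift vanishes at weak and at strong coupling. We give a short, self-contained proof of all three statements. It also gives an explicit range of couplings for the first and a rate for the second. A separate argument shows that the shift is exactly zero at large coupling, which they left open.

## 1. Introduction

Fix $\mu>0$. For $T>0$ let

$$
L(k,l)=\frac{\tanh\frac{k^2-\mu}{2T}+\tanh\frac{l^2-\mu}{2T}}{k^2+l^2-2\mu},
$$

extended by continuity. For $v>0$ and $\Omega=\mathbb R$ or $\Omega=\mathbb R_+=(0,\infty)$, consider

$$
H_T^\Omega=L\big(\sqrt{-\Delta_x},\sqrt{-\Delta_y}\big)^{-1}-v\,\delta(x-y)
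$$

on the symmetric functions in $L^2(\Omega^2)$, where $\Delta$ is the Dirichlet Laplacian on $\Omega$.

The function $L$ is continuous and positive, and outside a large disc its numerator lies between two positive constants. Thus $1/L$ is comparable to $1+k^2+l^2$. By the standard trace inequality, $H_T^\Omega$ is defined by a closed semibounded form on the symmetric functions in $H_0^1(\Omega^2)$. Set

$$
T_c^\Omega(v)=\inf\{T>0:H_T^\Omega\ge0\},\qquad
\rho(v)=\frac{T_c^{\mathbb R_+}(v)-T_c^{\mathbb R}(v)}{T_c^{\mathbb R}(v)} .
$$

**Theorem 1.** *We have $\rho(v)\ge0$ for all $v>0$, and*

*(i) $\rho(v)>0$ for $0<v\le\sqrt\mu$;*

*(ii) $\rho(v)=O(v)$ as $v\to0$;*

*(iii) $\rho(v)\to0$ as $v\to\infty$.*

**Theorem 2.** *We have $\rho(v)=0$ for all $v\ge3\sqrt\mu$.*

### Previous results

Samoilenka and Babaev [5] found the effect by numerical and non-rigorous analytic computations. Hainzl, Roos and Seiringer [1, Theorem 1.1] proved Theorem 1, with an unspecified range of small $v$ in (i) and with $o(1)$ in (ii). They stated the vanishing of $\rho$ for large $v$ as an open problem.

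Roos and Seiringer proved analogues of (i) and (ii) for classes of integrable potentials on half-spaces of dimension at most three [3], and also treated a quadrant [4]. Roos [2] extended (iii), and the version of (ii) for integrable potentials, to an upper bound for the critical temperature of the nonlinear theory. These works generalize or strengthen [1]. I know of no earlier simplification of its proof.

### What is new

As in [1], the problem reduces to comparing the norm $M$ of a Birman–Schwinger operator with its bulk value $m$. Each of the three comparisons now takes a few lines.

| Part | Proof in [1] | Proof here |
|---|---|---|
| (i) | A two-component trial state, series estimates, and low-temperature asymptotics | The inequality $R^2\le mR$ for an operator $0\le R\le m$ |
| (ii) | A Schur test over nine regions, a second case analysis of the kernel, and low-temperature asymptotics | Comparison with the classical kernel $1/\max\{p,s\}$ and a one-line bound on the row integrals |
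| (iii) | Norm convergence of a rescaled operator to the case $\mu=0$, then a positive definite majorant | A direct bound at every temperature, with no limiting operator |

The explicit range in (i), the rate in (ii), and Theorem 2 also appear to be new. The rate is probably not optimal, since [5] predicts order $v^2$.

Several ideas come from earlier work. The cosine representation in Lemma 4 is from [5, 1]. The scalar inequalities behind Lemma 3 appear in [1], the last one for $\mu=0$. Also from [1] are the splitting at small momentum and the square-root Schur weights in (ii), and the use of a majorant depending on $\max\{p,q\}$ in (iii). The proof of (i) can be read as a rigorous version of the single power-iteration step in [5]. No result from these papers is assumed.

Sections 2–4 prove Theorem 1. Section 5 proves Theorem 2 and is not needed for Theorem 1.

## 2. The Birman–Schwinger operator

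Rescaling lengths replaces $(\mu,T,v)$ by $(1,T/\mu,v/\sqrt\mu)$, so **we take $\mu=1$**. Usually suppressing the dependence on $T$, define

$$
F(k)=L(k,k)=\frac{\tanh\frac{k^2-1}{2T}}{k^2-1},\qquad B(p,q)=L(q+p,\,q-p),
$$

$$
m=\int_0^\infty F(k)\,dk,\qquad b(p)=\int_0^\infty B(p,q)\,dq .
$$

The kernel $B$ is smooth, positive, symmetric and even in each variable, and $B(0,q)=F(q)$.

**Lemma 3.** *For $p,q\ge0$,*

$$
B(p,q)\le\tfrac12\big(F(q+p)+F(q-p)\big),\tag{1}
$$

$$
B(p,q)\le\frac1{\max\{p,|q-1|\}}\quad\text{if }p\le q,\tag{2}
$$

$$
B(p,q)\le F\big(\sqrt{p^2+q^2}\big).\tag{3}
$$

*Proof.* Put $x=\frac{(q+p)^2-1}{2T}$, $y=\frac{(q-p)^2-1}{2T}$ and $\tau(s)=\frac{\tanh s}{s}$. Then

$$
2TB(p,q)=\frac{\tanh x+\tanh y}{x+y}=\frac{\sinh(x+y)}{(x+y)\cosh x\cosh y}.
$$

Since $\cosh x\cosh y\ge\cosh^2\frac{x+y}2$, this is at most $\tau(\frac{x+y}2)$, which is (3).

Since $\sinh(s)/s$ increases with $|s|$, replacing $x,y$ by $|x|,|y|$ can only increase the expression. Hence

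$$
2TB(p,q)\le\frac{\tanh|x|+\tanh|y|}{|x|+|y|}=\frac{|x|\tau(x)+|y|\tau(y)}{|x|+|y|}.
$$

This average of $\tau(x)$ and $\tau(y)$ puts the larger weight on the smaller value, which gives (1). It is also at most $2/(|x|+|y|)$. As $|k^2-1|\ge|k-1|$ for $k\ge0$, we get for $p\le q$

$$
B(p,q)\le\frac2{|q-1+p|+|q-1-p|}=\frac1{\max\{p,|q-1|\}}.\qquad\square
$$

Integrating (1) and (3) gives

$$
b(p)\le m=b(0),\qquad \int_2^\infty B(p,q)\,dq\le\int_2^\infty\frac{dq}{q^2-1}<0.6 .\tag{4}
$$

For fixed $T$, the numerator of $L$ is bounded and has bounded derivatives. So $\partial_pB=O(q^{-2})$ as $q\to\infty$, uniformly for $|p|\le1$, and $b$ is $C^1$ near $0$. Since $b$ is even,

$$
m-b(p)=o(p)\qquad(p\to0).\tag{5}
$$

On $L^2(\mathbb R_+)$ let $A=b-B$, where $b$ acts by multiplication and $B$ as an integral operator. By (4) and the Schur test, $A$ is bounded. By the symmetry of $B$,

$$
\langle u,Au\rangle=\frac12\iint_{\mathbb R_+^2}B(p,q)\,|u(p)-u(q)|^2\,dp\,dq\ \ge0 .\tag{6}
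$$

Put $M=\|A\|$.

**Lemma 4.** *$H_T^{\mathbb R}\ge0$ if and only if $m\le\pi/v$. Likewise, $H_T^{\mathbb R_+}\ge0$ if and only if $M\le\pi/v$.*

*Proof.* Let a hat denote the unitary Fourier transform if $\Omega=\mathbb R$, and the unitary sine transform if $\Omega=\mathbb R_+$. By density it suffices to test $H_T^\Omega$ on symmetric $\psi$ with $\hat\psi$ compactly supported. For $f\in C_c^\infty(\Omega)$ we have $\int\overline{f(x)}\psi(x,x)\,dx=\iint\overline{\Gamma_f}\,\hat\psi$, where, respectively,

$$
\Gamma_f(k,l)=\frac{\hat f(k+l)}{\sqrt{2\pi}}
\qquad\text{or}\qquad
\Gamma_f(k,l)=\frac2\pi\int_0^\infty f(x)\sin kx\,\sin lx\,dx .
$$

The Cauchy–Schwarz inequality, saturated by taking for $\hat\psi$ symmetric truncations of $L\Gamma_f$, gives

$$
\sup_\psi\frac{\int|\psi(x,x)|^2dx}{\iint L^{-1}|\hat\psi|^2}=\sup_{\|f\|=1}\iint_{\Omega^2}L\,|\Gamma_f|^2 .
$$

The condition $H_T^\Omega\ge0$ says that this number is at most $1/v$.

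On $\mathbb R$, the last integral equals $\frac1\pi\int b(s/2)|\hat f(s)|^2ds$. By (4) and (5), its supremum is $m/\pi$.

On $\mathbb R_+$, the map $f\mapsto u$, $u(p)=\frac2{\sqrt\pi}\int_0^\infty f(x)\cos(2px)\,dx$, extends to a unitary on $L^2(\mathbb R_+)$. For $0<p<q$ we have $\Gamma_f(q+p,q-p)=\frac{u(p)-u(q)}{2\sqrt\pi}$. The symmetry in $k,l$ and the Jacobian each contribute a factor $2$, so

$$
\iint_{\mathbb R_+^2}L\,|\Gamma_f|^2=\frac1\pi\langle u,Au\rangle .\tag{7}
$$

The supremum is $M/\pi$. $\square$

## 3. Comparing $M$ with $m$

**Proposition 5.** *For every $T>0$ we have $M\ge m$. Moreover:*

*(a) $M>m$ if $m\ge\pi$;*

*(b) $M\le m+176/m$ if $m\ge32$;*

*(c) $M\le m+1/(2T)$.*

*Proof of $M\ge m$ and of (a).* Let $R=m-A=(m-b)+B$ and $u_\varepsilon=\varepsilon^{-1}\mathbf 1_{(0,\varepsilon)}$. By (5) and the continuity of $B$, as $\varepsilon\to0$,

$$
\langle u_\varepsilon,Ru_\varepsilon\rangle\to F(0),\qquad (Ru_\varepsilon)(q)\to F(q)\quad\text{for each }q>0 .
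$$

Since $\|u_\varepsilon\|\to\infty$, the Rayleigh quotient of $A$ at $u_\varepsilon$ tends to $m$. Thus $M\ge m$.

Suppose $m\ge\pi$ and $M=m$. Then $0\le R\le m$, so $\|Ru_\varepsilon\|^2\le m\langle u_\varepsilon,Ru_\varepsilon\rangle$. Fatou's lemma gives

$$
\int_0^\infty F^2\le mF(0)\le m .
$$

By (4) and Cauchy–Schwarz, it follows that $(m-0.6)^2\le\big(\int_0^2F\big)^2\le2m$. This is false for $m\ge\pi$.

*Proof of (b).* Split the integral defining $b(p)$. Use (1) for $q<p$, (2) for $p\le q\le2$, and (4) for the rest. This gives

$$
b(p)\le\frac12\int_0^{2p}F+\frac2p+1\le\frac m2+\frac2p+1 .
$$

Put $\varepsilon=16/m\le\frac12$. Then $b(p)\le\frac34m$ for $p\ge\varepsilon$. Let $\|u\|=1$, $u_>=u\mathbf 1_{(\varepsilon,\infty)}$ and $t=\|u_>\|$. Since $b\le m$ everywhere,

$$
\langle u,bu\rangle\le m-\tfrac14mt^2 .
$$

To bound $\langle u,Bu\rangle$, note that $\int_0^\infty\frac{\sqrt{a/s}}{\max\{a,s\}}\,ds=4$ for every $a>0$. Write $s=|q-1|$, so that each value of $s$ comes from at most two values of $q$. By Cauchy–Schwarz, with all integrals over $(p,q)\in\mathbb R_+^2$,

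$$
\left(\iint\frac{|u(p)|\,|u_>(q)|}{\max\{p,s\}}\right)^2
\le\iint\frac{|u(p)|^2\sqrt{p/s}}{\max\{p,s\}}\ \iint\frac{|u_>(q)|^2\sqrt{s/p}}{\max\{p,s\}}
\le8\cdot4t^2 .
$$

By (2) and symmetry, the complement of the square $(0,\varepsilon)^2$ therefore contributes at most $2\sqrt{32}\,t\le12t$ to $|\langle u,Bu\rangle|$. On the square, (2) gives $B\le2$, so the square contributes at most $2\varepsilon$. Altogether,

$$
\langle u,Au\rangle\le m+2\varepsilon+12t-\tfrac14mt^2\le m+\frac{32}m+\frac{144}m .
$$

*Proof of (c).* The function $F$ has its maximum $1/(2T)$ at $1$ and decreases on $[1,\infty)$. So (3) gives

$$
B(p,q)\le F(\max\{1,p,q\})=\int_1^\infty\mathbf 1_{\{p,q<r\}}\,\big(-F'(r)\big)\,dr .
$$

For $\|u\|=1$,

$$
\frac12\iint_{(0,r)^2}|u(p)-u(q)|^2\,dp\,dq=r\int_0^r|u|^2-\Big|\int_0^ru\Big|^2\le r .
$$

Inserting both facts into (6) and integrating by parts, we get

$$
M\le-\int_1^\infty rF'(r)\,dr=F(1)+\int_1^\infty F\le\frac1{2T}+m .\qquad\square
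$$

## 4. Proof of Theorem 1

The function $m(T)$ is continuous and strictly decreasing, with limits $\infty$ as $T\to0$ and $0$ as $T\to\infty$. By Lemma 4, $T_0:=T_c^{\mathbb R}(v)$ is the unique solution of $m(T_0)=\pi/v$. In particular, $T_0\to0$ as $v\to0$ and $T_0\to\infty$ as $v\to\infty$. For $T<T_0$ we have $M(T)\ge m(T)>\pi/v$, so $\rho(v)\ge0$.

**Part (i).** If $v\le1$, then $m(T_0)\ge\pi$. By Proposition 5(a), some unit vector $u$ satisfies $\langle u,Au\rangle>\pi/v$ at $T=T_0$. By Fatou's lemma applied to (6), this remains true for $T$ near $T_0$. Hence $T_c^{\mathbb R_+}(v)>T_0$.

**Parts (ii) and (iii).** For $T_0\le T\le2T_0$, keeping only $1\le k\le\sqrt{1+2T}$ in the following integral gives

$$
-m'(T)=\frac1{2T^2}\int_0^\infty\operatorname{sech}^2\Big(\frac{k^2-1}{2T}\Big)dk
\ge\frac{\operatorname{sech}^2(1)}{T\,(1+\sqrt{1+2T})}\ge\frac1{15\,T_0\sqrt{1+T_0}} .
$$

Put

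$$
\sigma=15\sqrt{1+T_0}\ \sup_{T_0\le T\le2T_0}\big(M(T)-m(T)\big).
$$

If $\sigma\le1$, then

$$
M\big((1+\sigma)T_0\big)\le m\big((1+\sigma)T_0\big)+\frac{\sigma}{15\sqrt{1+T_0}}\le m(T_0)=\frac\pi v,
$$

and so $\rho(v)\le\sigma$ by Lemma 4.

Since $\tanh(s/2)\ge\frac12\tanh s$ for $s\ge0$, we have $m(T)\ge\pi/(2v)$ on $[T_0,2T_0]$. Proposition 5(b) thus gives $\sigma=O(v)$ as $v\to0$. Proposition 5(c) gives $\sigma\le15\sqrt{1+T_0}/(2T_0)$, which tends to $0$ as $v\to\infty$. This completes the proof of Theorem 1. $\square$

## 5. Exact equality at strong coupling

To prove Theorem 2 we bound each term of the standard Matsubara expansion of $L$ by its bulk value. This rests on the following inequality.

**Lemma 6.** *Let $\frac\pi4\le\theta\le\frac{3\pi}{10}$, $z=1-i\tan\theta$ and $w(x)=|1-e^{-zx}|^2$. For real $f\in C_c^\infty(\mathbb R_+)$,*

$$
Q(f):=\frac12\iint_{\mathbb R_+^2}e^{-|x-y|}\,w(\min\{x,y\})\,f(x)f(y)\,dx\,dy\le\|f\|^2 .
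$$

*Proof.* For $x\ge0$ put

$$
g(x)=\int_x^\infty e^{x-y}f(y)\,dy,\qquad P(x)=\operatorname{Re}\big(e^{2i\theta}e^{-zx}\big).
$$

Then $f=g-g'$ and $w(0)=0$. From $2-z=\bar z=e^{2i\theta}z$ we get $w+\frac12w'=1+P'$. Integration by parts gives

$$
Q(f)=\int_0^\infty w\,(g-g')\,g=\int_0^\infty(1+P')g^2,\qquad
\|f\|^2=g(0)^2+\int_0^\infty(g^2+g'^2).
$$

Therefore

$$
\|f\|^2-Q(f)=g(0)^2+\int_0^\infty g'^2+P(0)g(0)^2+2\int_0^\infty Pgg' .
$$

Let $h=g(0)$ on $(-1,0)$ and $h=g'$ on $(0,\infty)$, so that $g(x)=\int_{-1}^xh$ for $x\ge0$. Extend $P$ to $(-1,0)$ by the constant $P(0)$. The last display becomes

$$
\|f\|^2-Q(f)=\|h\|^2+\langle h,Kh\rangle,
$$

where $K$ is the operator on $L^2(-1,\infty)$ with kernel $P(\max\{x,y\})$. It suffices to show that its Hilbert–Schmidt norm is at most $1$. Using $2P(x)^2=e^{-2x}+\operatorname{Re}(e^{4i\theta}e^{-2zx})$ for $x\ge0$ and $1/z=e^{i\theta}\cos\theta$, we find

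$$
\begin{aligned}
\|K\|_{\rm HS}^2&=P(0)^2+2\int_0^\infty(1+x)P(x)^2\,dx\\
&=\cos^22\theta+\tfrac34+\tfrac12\cos\theta\cos5\theta+\tfrac14\cos^2\theta\cos6\theta .
\end{aligned}
$$

In the given range, $\cos^22\theta\le\sin^2\frac\pi{10}<\frac18$, $\cos5\theta\le0$ and $\cos^2\theta\le\frac12$. So the sum is less than $\frac18+\frac34+\frac18=1$. $\square$

*Proof of Theorem 2.* We first show that $M=m$ for $T\ge1$. The partial fraction expansion of $\tanh$ gives

$$
L(k,l)=2T\sum_\omega\gamma_\omega(k)\overline{\gamma_\omega(l)},\qquad
\gamma_\omega(k)=\frac1{k^2-1-i\omega},\qquad\omega\in\pi T(2\mathbb Z+1).
$$

The Dirichlet resolvent $G_\omega=(-\Delta-1-i\omega)^{-1}$ on $\mathbb R_+$ has kernel

$$
G_\omega(x,y)=\frac{e^{-\kappa|x-y|}}{2\kappa}\big(1-e^{-2\kappa\min\{x,y\}}\big),\qquad
\kappa^2=-1-i\omega,\quad\alpha:=\operatorname{Re}\kappa>0 .
$$

Let $f\in C_c^\infty(\mathbb R_+)$ be real. In the sine representation, multiplication by $f$ has kernel $\Gamma_f$. Computing the Hilbert–Schmidt product $\langle fG_\omega,G_\omega f\rangle$ in the sine and position representations gives

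$$
\iint L\,|\Gamma_f|^2=2T\sum_\omega\iint f(x)\,|G_\omega(x,y)|^2f(y)\,dx\,dy .\tag{8}
$$

Summation and integration may be interchanged because $2T\sum_\omega|\gamma_\omega(k)\gamma_\omega(l)|\le\frac12(F(k)+F(l))$ and $\int_0^\infty|\Gamma_f(k,l)|^2dl\le\frac2\pi\|f\|^2$.

The terms for $\pm\omega$ agree, so let $\omega>0$. Then $\kappa=\alpha(1-i\tan\theta)$ with $2\theta=\frac\pi2+\arctan\frac1\omega$. Since $\frac1\omega\le\frac1\pi<\tan\frac\pi{10}$, Lemma 6 applies. Using it in the variables $2\alpha x$ and $2\alpha y$, we get

$$
\iint f(x)\,|G_\omega(x,y)|^2f(y)\,dx\,dy\le\frac{\|f\|^2}{4\alpha|\kappa|^2}
=\frac{\|f\|^2}\pi\int_0^\infty|\gamma_\omega(k)|^2dk .
$$

The equality is Plancherel's theorem for $e^{-\kappa|x|}/(2\kappa)$. As $2T\sum_\omega|\gamma_\omega|^2=F$, the right side of (8) is at most $m\|f\|^2/\pi$. Since $A$ is a real operator, (7) yields $M\le m$, and hence $M=m$.

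Finally, $\tanh s\ge s/\sqrt{1+s^2}$ for $s\ge0$. At $T=1$ this gives

$$
F(k)\ge\frac1{\sqrt{4+(k^2-1)^2}}\ge\frac1{k^2+9/4},\qquad\text{so}\qquad m(1)\ge\frac\pi3 .
$$

If $v\ge3$, then $m(T_0)=\pi/v\le m(1)$, so $T_0\ge1$ and $M(T_0)=m(T_0)=\pi/v$. By Lemma 4, $T_c^{\mathbb R_+}(v)\le T_0$. Thus $\rho(v)=0$. $\square$

## References

[1] C. Hainzl, B. Roos, R. Seiringer, *Boundary superconductivity in the BCS model*, J. Spectr. Theory **12** (2022), 1507–1540. arXiv:2201.08090.

[2] B. Roos, *Linear criterion for an upper bound on the Bardeen–Cooper–Schrieffer critical temperature*, arXiv:2407.00796.

[3] B. Roos, R. Seiringer, *BCS critical temperature on half-spaces*, Arch. Ration. Mech. Anal. **249** (2025), article 20. arXiv:2306.05824.

[4] B. Roos, R. Seiringer, *Enhanced superconductivity at a corner for the linear BCS equation*, Forum Math. Sigma **13** (2025), e71. arXiv:2308.07115.

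[5] A. Samoilenka, E. Babaev, *Boundary states with elevated critical temperatures in Bardeen–Cooper–Schrieffer superconductors*, Phys. Rev. B **101** (2020), 134512. arXiv:1904.10942.
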